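\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Sylow Subgroups of Absolute Galois Groups]
{Galois Modules and Sylow Subgroups of Absolute Galois Groups of Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. A $p$-Sylow subgroup of the absolute Galois
group of a number field is a semidirect product $F\rtimes\Z_p$ with
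$F$ a free pro-$p$ group. We determine the action of $\Z_p$ on the
Frattini quotient of $F$, solving a problem left open by
Bary-Soroker, Jarden, and Neftin. The answer is the same for all
number fields. We solve the same problem for global function fields,
and for these we also classify the Sylow subgroups themselves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a global field, let $p\neq\chr K$ be a prime, and let $P$
be a $p$-Sylow subgroup of the absolute Galois group $G_K$. If $p=2$,
assume that $\sqrt{-1}\in K$. The kernel $F$ of the cyclotomic
character on $P$ is a free pro-$p$ group, and $P\cong F\rtimes\Z_p$.
In this paper we determine the action of $\Z_p$ on the generators of
$F$, that is, the Galois module $\bar F=F/\Phi(F)$, where $\Phi(F)$ is
the Frattini subgroup.

For $p$-adic fields, Labute \cite{La} found the $p$-Sylow subgroups in
answer to a question of Serre. The global case was taken up by
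Bary-Soroker, Jarden, and Neftin \cite{BJN}. They introduced the
decomposition above and computed the finite Ulm invariants of the dual
of $\bar F$, together with the indecomposable summands of $\bar F$.
For $K=\Q$ they proved that these summands do not exhaust $\bar F$,
and that the determination of the rest is equivalent to that of a
certain Iwasawa module. This problem was left open. Here we compute
the missing transfinite Ulm invariants and give a presentation of the
whole module. No conjecture of Iwasawa theory is assumed.

A related question, due to Pop, asks whether the Sylow subgroups of
$G_K$ determine $K$. Lubotzky and Neftin \cite{LN} gave
counterexamples among number fields. For function fields we find
exactly what the Sylow subgroups determine: the field of constants.
For number fields our results concern $P/\Phi(F)$, and we do not
decide when two of the groups $P$ are isomorphic.

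Section~\ref{se:main} contains an example and the Main Theorem.
Section~\ref{se:prelims} reduces the computation of $\bar F$ to the
construction of power classes of prescribed transfinite height. For
number fields we give a criterion for this in
Section~\ref{se:obstruction}. In Section~\ref{se:construction} we meet
the criterion by specializing covers of curves and then moving the
resulting classes to fields of degree prime to $p$.
Section~\ref{se:function} treats function fields, and
Section~\ref{se:proof} completes the proof.

\section{Example and Main Theorem}\label{se:main}

Let $\Omega$ be the fixed field of $P$; we call it a \emph{Sylow
field} of $K$. It contains $\mu_p$. Put
\[
 L=\Omega(\mu_{p^\infty}),\qquad
 \Gamma=\Gal(L/\Omega)\cong\Z_p,\qquad
 J=L^\times/L^{\times p}.
\]
Then $F=G_L$, and by Kummer theory $J$ is the Pontryagin dual of
$\bar F$. Fix a topological generator $\sigma$ of $\Gamma$, and set
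\[
 \rho=\sigma-1,\qquad R=\Fp[[\rho]],\qquad
 V_n=R/\rho^nR,\qquad D=\Fp((\rho))/R.
\]
We write $M^{(\N)}$ and $M^{\N}$ for the direct sum and the direct
product of countably many copies of $M$.

The part of $J$ that indecomposable summands do not detect is easiest
to see on a curve. Let $K=\mathbb{F}_q(E)$, where $E$ is an elliptic
curve whose Frobenius acts on $E[p]$ as a single unipotent Jordan
block. The classes in
$K(\mu_{p^\infty})^\times/K(\mu_{p^\infty})^{\times p}$ whose divisors
are divisible by $p$ form a submodule $E[p]\cong V_2$. We will see in
Lemma~\ref{le:local} that these are exactly the classes divisible by
every power of $\rho$. They map to zero in every finite quotient
module, and yet they contain no nonzero divisible submodule.

The simplest modules with this behavior are the following. For
$n\ge1$ let
\[
 H_n=\langle\, y,x_0,x_1,\dots \ :\ \rho^ny=0,\ \
 \rho^{p^m}x_m=y\ \text{ for all } m\ge0\,\rangle.
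\]
The dual of $H_n$ is the fiber product
\[
 B_n=\Big\{(a_m)\in\prod_{m\ge0}V_{n+p^m}\ :\
 \text{all $a_m$ have the same image in $V_n$}\Big\}.
\]
In the example $H_2$ is a direct summand. For a number field the role
of $E[p]$ is played by an Iwasawa module, and it is not clear
beforehand which $H_n$ occur. We show that all of them do.

\begin{theorem}[Main Theorem]\

{\bf A)} If $K$ is a number field, then
\[
 J\cong D^{(\N)}\oplus\bigoplus_{n\ge1}H_n^{(\N)}
 \qquad\text{and}\qquad
 \bar F\cong R^{\N}\times\prod_{n\ge1}B_n^{\N}.
\]
In particular, the group $P/\Phi(F)\cong\bar F\rtimes\Z_p$ depends only
on $p$.

{\bf B)} If $K$ is a function field, then
\[
 J\cong\bigoplus_{n\ge1}H_n^{(\N)}
 \qquad\text{and}\qquad
 \bar F\cong\prod_{n\ge1}B_n^{\N}.
\]

{\bf C)} Let $K$ be a global function field with $\chr K\neq p$, and
let $K'$ be any global field. (Here nothing is assumed about
$\sqrt{-1}$.) The following are equivalent:
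\begin{enumerate}
\item $G_K$ and $G_{K'}$ have isomorphic $p$-Sylow subgroups.
\item $\chr K=\chr K'$, and the degrees of the constant fields of $K$
and $K'$ over the prime field have the same $p$-part.
\end{enumerate}
Moreover, two global function fields have isomorphic Sylow subgroups
at all primes if and only if their constant fields are isomorphic.
\end{theorem}

\section{Preliminaries}\label{se:prelims}

Replacing $K$ by $K(\mu_p)$ does not change $P$. Unless we say
otherwise, we therefore assume that $\mu_p\subset K$, and we identify
$\mu_p$ with $\Fp$. All archimedean primes are then complex and may be
ignored. A prime is \emph{tame} if its residue characteristic is not
$p$. The Kummer class of an element $a$ is denoted by $(a)$. Curves
are smooth, projective, and geometrically connected, and $\bar C$ is
the base change of a curve $C$ to the algebraic closure.

\subsection{Torsion $R$-modules}

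For a torsion $R$-module $M$ define $\rho^\alpha M$ for all ordinals
by $\rho^{\alpha+1}M=\rho(\rho^\alpha M)$, taking intersections at
limit ordinals. Let $M[\rho]$ be the kernel of $\rho$. The \emph{Ulm
invariants} of $M$ are
\[
 u_\alpha(M)=\dim_{\Fp}\,(\rho^\alpha M)[\rho]\big/(\rho^{\alpha+1}M)[\rho].
\]
The largest divisible submodule of $M$ is a direct sum of copies of
$D$; let $d(M)$ be their number. Ulm's theorem
\cite[\S\S11--12]{Ka} says that a countable torsion $R$-module is
determined up to isomorphism by $d$ and the $u_\alpha$.

These invariants are additive on direct sums. For finite $i$, the
invariant $u_i(M)$ is the dimension of the kernel of
$\rho\colon\rho^iM/\rho^{i+1}M\to\rho^{i+1}M/\rho^{i+2}M$, so that
\begin{equation}\label{eq:finite}
 u_i(M)=u_i(M/\rho^NM)\qquad\text{for } N\ge i+2.
\end{equation}
If $M[\rho]$ is finite, then $M$ is the direct sum of a finite module
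and finitely many copies of $D$.

\begin{lemma}\label{le:Hn}
We have $d(H_n)=0$. We have $u_\alpha(H_n)=1$ if $\alpha=p^m-1$ with
$m\ge0$ or $\alpha=\omega+n-1$, and $u_\alpha(H_n)=0$ otherwise. The
Pontryagin duals of $H_n$ and $D$ are $B_n$ and $R$.
\end{lemma}

\begin{proof}
The homomorphisms $H_n\to D$ are the maps
$x_m\mapsto a_m\rho^{-n-p^m}$ with $(a_m)\in B_n$. In particular
$Ry\cong V_n$. Since $H_n/Ry\cong\bigoplus_mV_{p^m}$, we have
$\rho^\omega H_n=Ry$, and the invariants follow. For the duals use
$\Hom(M,\Fp)\cong\Hom_R(M,D)$. The contragredient action differs from
this one by the automorphism $\sigma\mapsto\sigma^{-1}$ of $R$, which
preserves the isomorphism classes of $R$ and $B_n$.
\end{proof}

\subsection{Power classes}

Let $K_\infty=K(\mu_{p^\infty})$, and let $K_m$ be its subfield of
degree $p^m$ over $K$. We call a finite separable extension $k/K$
\emph{admissible} if it is linearly disjoint from $K_\infty$. For such
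$k$ put $k_m=kK_m$ and $k_\infty=kK_\infty$. Then
$\Gal(k_\infty/k)=\Gamma$, and
\[
 J_k=k_\infty^\times/k_\infty^{\times p}=H^1(k_\infty,\Fp)
\]
is a countable torsion $R$-module.

\begin{lemma}\label{le:sup}
The invariants $u_\alpha(J)$ and $d(J)$ are the suprema of
$u_\alpha(J_k)$ and $d(J_k)$ over all finite separable extensions
$k/K$ of degree prime to $p$.
\end{lemma}

\begin{proof}
Every such $k$ is admissible and, by Sylow's theorem, embeds in
$\Omega$ over $K$. Write $\Omega$ as the union of an increasing
sequence of such fields. If $k\subset k'$ are two of them, then
$[k':k]^{-1}$ times the norm is a retraction of $J_k\to J_{k'}$. Hence
$J$ is a countable direct sum whose partial sums are the modules $J_k$
of the sequence.
\end{proof}

A tame prime of $k$ is unramified and finitely decomposed in
$k_\infty$, and the residue fields above it have no extension of
degree $p$. Thus an element of $J_k$ that is unramified at a tame
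prime of $k_\infty$ is trivial there. The next lemma is a form of the
local-global principle used in \cite{BJN}.

\begin{lemma}\label{le:local}
Let $k$ be admissible.
\begin{enumerate}
\item $J_k/\rho^{p^m}J_k\cong\Br(k_m)[p]$ as $R$-modules.
\item Every element of $\rho^\omega J_k$ is unramified at all tame
primes.
\item An element of $J_k$ that is trivial at all primes of $k_\infty$
lies in $\rho^\omega J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
All local degrees of $k_\infty/k$ at finite primes are divisible by
$p^\infty$, so $H^2(k_\infty,\Fp)=0$. Since $\Gamma$ has cohomological
dimension one, the Hochschild--Serre spectral sequence gives
\[
 H^2(k_m,\Fp)\cong H^1(\Gamma^{p^m},J_k)\cong J_k/\rho^{p^m}J_k,
\]
which is (1). If $x$ is everywhere locally trivial, then so is every
element of $Rx$. The cocycle representing $x$ in the middle group has
values in $Rx$, so the corresponding Brauer class is everywhere
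locally trivial and therefore zero. As $m$ is arbitrary, this proves
(3). Finally, the valuations above a tame prime $v$ define an
$R$-linear map from $J_k$ to the finite module
$\bigoplus_{w\mid v}\Fp$. It vanishes on $\rho^\omega J_k$, which
gives (2).
\end{proof}

Part (1) below, and the divisible part of $J$, are essentially known
from \cite{BJN}. We include the short proofs.

\begin{proposition}\label{pr:easy}
Let $k$ be admissible.
\begin{enumerate}
\item For finite $i$, we have $u_i(J_k)=\aleph_0$ if $i=p^m-1$ for
some $m\ge0$, and $u_i(J_k)=0$ otherwise.
\item $u_\alpha(J_k)=0$ for $\alpha\ge\omega+\omega$.
\item $d(J_k)\ge[k:\Q]/2$ if $k$ is a number field, and $d(J_k)=0$ if
$k$ is a function field.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $v_0$ of $k$ that is inert in $k_\infty$. The local
invariants identify $\Br(k_m)[p]$ with
$\bigoplus_{v\ne v_0}\bigoplus_{w\mid v}\Fp$. The summand at $v$ is
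$V_{p^j}$, where $p^j$ is the number of primes of $k_m$ above $v$. By
Chebotarev's theorem each $j\le m$ occurs infinitely often. Now (1)
follows from Lemma~\ref{le:local} and \eqref{eq:finite}.

Let $U\subset J_k$ consist of the classes unramified at all tame
primes. Elements of $U[\rho]$ come from classes in $H^1(k,\Fp)$ with
the same property, so $U[\rho]$ is finite. Since
$\rho^\omega J_k\subset U$, the module $\rho^\omega J_k$ is the sum of
a divisible module and a finite one. This gives (2).

If $k$ is the function field of a curve $C$, then $U$ embeds in
$H^1(\bar C,\Fp)$ and is finite. If $k$ is a number field, the units
of $k_m$ modulo $p$th powers form a space of dimension $p^m[k:\Q]/2$.
It maps to $U$ with kernel of dimension at most one, and its image is
killed by $\rho^{p^m}$. Letting $m$ grow, we obtain
$d(U)\ge[k:\Q]/2$.
\end{proof}

It remains to find the invariants $u_{\omega+n-1}(J)$ for $n\ge1$.

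\subsection{Embedding problems}

Let $W_n=\Fp[T]/(T^n)$, with $\sigma^{-1}$ acting as multiplication by
$1+T$. As an $R$-module it is isomorphic to $V_n$. Let $b\mapsto b^*$
be the involution of $W_n$ that inverts $1+T$, and let $[a,b]$ be the
coefficient of $T^{n-1}$ in $ab^*$. This is a perfect
$\Gamma$-invariant pairing, and
\begin{equation}\label{eq:pairing}
 [T^{n-1},b]=b(0).
\end{equation}
For a cohomology class $\eta$ with coefficients in $W_n$, we write
$\eta_0$ for its image under $W_n\to W_1=\Fp$.

Let $k$ be admissible. The restriction of $\eta\in H^1(k,W_n)$ to
$k_\infty$ has the form $\sum_{i<n}z_iT^i$ with $z_i\in J_k$. The
$\Gamma$-invariance of such a sum means that $\rho z_0=0$ and
$\rho z_i=z_{i-1}$. We put $x(\eta)=z_{n-1}$.

Lifting $\eta$ to $W_N$ is an embedding problem for
$W_N\rtimes\Gamma\to W_n\rtimes\Gamma$. Its relation to divisibility
by $\rho$ appears in \cite{MS} for a quotient of order $p$ and in
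\cite{BJN} for $\Z_p$. We need the following version.

\begin{lemma}\label{le:lift}
Let $\eta\in H^1(k,W_n)$ and $N\ge n$. If $z\in J_k$ satisfies
$\rho^{N-n}z=x(\eta)$, then $\eta$ has a lift
$\tilde\eta\in H^1(k,W_N)$ with $x(\tilde\eta)=z$.
\end{lemma}

\begin{proof}
The sum $\sum_{i<N}(\rho^{N-1-i}z)T^i$ is $\Gamma$-invariant. Since
$H^2(\Gamma,W_N)=0$, it is the restriction of a class in $H^1(k,W_N)$.
The image of this class in $H^1(k,W_n)$ differs from $\eta$ by an
element of $H^1(\Gamma,W_n)$, and
$H^1(\Gamma,W_N)\to H^1(\Gamma,W_n)$ is surjective.
\end{proof}

\subsection{Curves}

We use two standard facts about a geometrically integral variety. Over
a finite field it has a closed point of degree prime to $p$, by the
Lang--Weil estimates. Over an admissible number field $k$ it has a
closed point with admissible residue field: Hilbert's irreducibility
theorem gives a point whose residue field is linearly disjoint from
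$k_1$ over $k$.

\begin{lemma}\label{le:curve}
Let $\kappa=K$ if $K$ is a number field, and let $\kappa$ be the
constant field of $K$ otherwise. For $n\ge1$ and $r\ge2$ there are a
finite extension $\kappa'/\kappa$, admissible in the first case and of
degree prime to $p$ in the second, and a curve $C/\kappa'$ with a
rational point, such that $H^1(\bar C,\Fp)\cong W_n^{2r}$ as
$G_{\kappa'}$-modules.
\end{lemma}

\begin{proof}
The module $M=W_n^r\oplus(W_n^r)^\vee\cong W_n^{2r}$ carries an
invariant symplectic form. The moduli space of curves of genus $nr$
with symplectic level $p$ structure is geometrically connected
\cite[\S5]{DM}. Hence there is a family of pointed curves of genus
$nr$, over a smooth geometrically connected $\kappa$-variety, whose
geometric monodromy group on $H^1(-,\Fp)$ is the full symplectic
group. The finite \'etale cover of the base that parametrizes
symplectic isomorphisms of this local system with $M$ is then
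geometrically connected. Apply the facts above to this cover.
\end{proof}

\section{Embedding Problem Obstructions, Number Fields}
\label{se:obstruction}

In this section and the next, $K$ is a number field and $n\ge1$ is
fixed. Let $k$ be admissible. For $\theta\in H^1(k,W_{n+1})$ we write
$\bar\theta$ for its image in $H^1(k,W_n)$.

\begin{definition*}
A class in $H^1(k,W_n)$ is \emph{strict} if it is unramified at all
tame primes and zero at all primes above $p$. A \emph{test pair} over
$k$ is a pair $(\xi,\theta)\in H^1(k,W_n)\times H^1(k,W_{n+1})$ such
that $\xi$ and $\bar\theta$ are strict.
\end{definition*}

Suppose that $\xi$ is strict and that $\bar\theta$ is unramified at
all tame primes. Let $v$ be a tame prime with uniformizer $\pi_v$. On
the inertia group at $v$, the class $\theta$ is a homomorphism with
values in $\Fp T^n$. Hence there is a unique $r_v(\theta)\in\Fp$ such
that $\theta-r_v(\theta)T^n(\pi_v)$ is unramified at $v$. Define
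\[
 \langle\xi,\theta\rangle=\sum_{v\text{ tame}}
 r_v(\theta)\,\xi_0(\mathrm{Frob}_v)\in\Fp.
\]
The sum is finite, and it is additive in $\theta$. It is an explicit
case of the pairings of Cassels--Tate type studied in \cite{Fl} and
\cite{MoS}. We need only one property.

\begin{lemma}\label{le:reciprocity}
The value $\langle\xi,\theta\rangle$ depends only on $\xi$ and
$\theta_0$.
\end{lemma}

\begin{proof}
By additivity we may suppose that $\theta_0=0$. Then $\theta=T\delta$
for some $\delta\in H^1(k,W_n)$. Form $\delta\cup\xi\in\Br(k)[p]$
using the pairing on $W_n$. It vanishes at the primes above $p$,
because $\xi$ does.

At a tame prime $v$, the class $\delta-r_v(\theta)T^{n-1}(\pi_v)$ is
unramified, and the cup product of two unramified classes is zero. By
\eqref{eq:pairing}, the localization of $\delta\cup\xi$ is therefore
$r_v(\theta)\,(\pi_v)\cup\xi_0$. Up to a nonzero factor independent of
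$v$, its invariant is $r_v(\theta)\xi_0(\mathrm{Frob}_v)$. The local
invariants sum to zero, so $\langle\xi,\theta\rangle=0$.
\end{proof}

\begin{proposition}\label{pr:criterion}
Let $(\xi_i,\theta_i)$, $1\le i\le r$, be test pairs over $k$ such
that the matrix $(\langle\xi_i,\theta_j\rangle)$ is invertible. Then
$u_{\omega+n-1}(J_k)\ge r$.
\end{proposition}

\begin{proof}
Let $\theta=\sum c_j\theta_j$ with $c_j\in\Fp$. Since $\bar\theta$ is
strict, $x(\bar\theta)$ is trivial at all primes of $k_\infty$, and so
lies in $\rho^\omega J_k$. Thus
\[
 x(\theta_0)=\rho^{n-1}x(\bar\theta)\in(\rho^{\omega+n-1}J_k)[\rho].
\]
It suffices to show that all $c_j$ vanish if
$x(\theta_0)\in\rho^{\omega+n}J_k$.

Suppose then that $x(\theta_0)=\rho^nz$ with $z\in\rho^\omega J_k$. By
Lemma~\ref{le:lift}, $\theta_0$ has a lift $\theta'\in H^1(k,W_{n+1})$
with $x(\theta')=z$. By Lemma~\ref{le:local}(2), all $\rho^iz$ are
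unramified at tame primes. The inertia groups of these primes lie in
$G_{k_\infty}$, so $\theta'$ is unramified at them as well.
Lemma~\ref{le:reciprocity} now gives
$\langle\xi_i,\theta\rangle=\langle\xi_i,\theta'\rangle=0$ for all
$i$. Hence all $c_j$ are zero.
\end{proof}

\section{Construction of Test Pairs}\label{se:construction}

\subsection{Classes on a curve}

We begin with a geometric analogue of a test pair. The character
$\varepsilon$ below is a value of the Tate--Lichtenbaum pairing; see
\cite{FR} for its form over finite fields.

\begin{lemma}\label{le:geometric}
There exist an admissible field $k$, a curve $C/k$ with a rational
point $O$, a divisor $\Delta=\sum m_QQ$ whose support avoids $O$, and
classes $\Xi\in H^1(C,W_n)$ and $\Theta\in H^1(k(C),W_{n+1})$ such
that:
\begin{enumerate}
\item $\bar\Theta$ extends to a class in $H^1(C,W_n)$;
\item $\Theta-m_QT^n(z)$ is unramified at $Q$ whenever $z$ is a local
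parameter at a closed point $Q$;
\item $\Xi(O)=0$ and $\Theta(O)=0$;
\item $\varepsilon:=\sum m_Q\cores_{k(Q)/k}\Xi_0(Q)$ is a nonzero
element of $H^1(k,\Fp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{le:curve} we may choose $k$, $C$, and $O$ so that
$Y=H^1(\bar C,\Fp)$ admits $G_k$-maps $j\colon W_n^\vee\to Y$ and
$\pi\colon Y\to W_n$ with $\pi j$ an isomorphism. In the spectral
sequence
\[
 H^a(k,H^b(\bar C,W))\Longrightarrow H^{a+b}(C,W)
\]
for a finite $\Fp[G_k]$-module $W$, the point $O$ splits off the row
$b=0$. Hence the classes in $H^1(C,W)$ that vanish at $O$ are
identified with $(Y\otimes W)^{G_k}$. Likewise, the classes in
$H^2(C,\Fp)$ that vanish at $O$ and on $\bar C$ are identified with
$H^1(k,Y)$. Using Poincar\'e duality for the second isomorphism, we
have
\[
 \Hom_{G_k}(W_n^\vee,Y)\cong(Y\otimes W_n)^{G_k}\cong\Hom_{G_k}(Y,W_n).
\]
Let $\Upsilon$ and $\Xi$ be the classes in $H^1(C,W_n)$, vanishing at
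$O$, that correspond to $j$ and $\pi$.

Let $\beta$ be the connecting map of
\[
 0\longrightarrow\Fp\xrightarrow{\ T^n\ }W_{n+1}
 \longrightarrow W_n\longrightarrow0,
\]
and let $e\in H^1(\Gamma,W_n^\vee)$ be the class of this extension. It
is nonzero, since $W_{n+1}$ is indecomposable. The class
$\beta\Upsilon$ vanishes at $O$, and it vanishes on $\bar C$ because
the sequence splits there. As an element of $H^1(k,Y)$ it is, up to
sign, the image of $j$ under the connecting map of the sequence
tensored with $Y$. That is, it equals $\pm j_*e$.

Let $\Tr\colon H^3(C,\Fp)\to H^1(k,\Fp)$ be the trace map, and let
$\pi_0\colon Y\to\Fp$ be the reduction of $\pi$ modulo $T$. Since the
spectral sequence is multiplicative,
\begin{equation}\label{eq:trace}
 \Tr(\Xi_0\cup\beta\Upsilon)=\pm(\pi_0j)_*e.
\end{equation}
The map $H^1(\Gamma,W_n)\to H^1(\Gamma,\Fp)$ is an isomorphism, as
both groups are $W_n/TW_n$. So \eqref{eq:trace} is a nonzero character
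of $\Gamma$, and it stays nonzero over every admissible extension of
$k$.

The image of $\beta\Upsilon$ in $\Br(C)$ vanishes at $O$, and so
corresponds to a torsor under the Jacobian of $C$. Replace $k$ by an
admissible extension over which this torsor has a point. Then
$\beta\Upsilon$ vanishes over $k(C)$, and $\Upsilon$ lifts to a class
$\Theta\in H^1(k(C),W_{n+1})$. After adding $T^n(z)$ for a suitable
$z\in k(C)^\times$, we may assume that $\Theta$ is unramified at $O$
and that $\Theta(O)=0$.

Define integers $0\le m_Q<p$ by condition (2). If $z$ is an equation
of $\Delta$ on an open set, then $\Theta-T^n(z)$ lifts $\Upsilon$ on
that set. The obstruction to a lift on all of $C$ is therefore the
cycle class of $\Delta$: the localization sequence gives
$\beta\Upsilon=\pm\mathrm{cl}(\Delta)$. By the projection formula,
$\Tr(\Xi_0\cup\mathrm{cl}(\Delta))=\pm\varepsilon$. Now (4) follows
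from \eqref{eq:trace}.
\end{proof}

\subsection{Specialization}

Unramified covers of curves are often specialized to produce ideal
classes; see \cite{GL}. Here we must also keep track of the pairing.

\begin{proposition}\label{pr:special}
Over some admissible field there is a test pair $(\xi,\theta)$ with
$\langle\xi,\theta\rangle\ne0$.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{le:geometric}. Let $d$ be large and prime
to $p$. By the theorems of Riemann--Roch and Bertini, there is a
function $g\in k(C)$ with polar divisor $dO$ whose zero divisor $Z$ is
reduced and contains the support of $\Delta$.

Choose a finite set $S$ of finite primes of $k$, containing those
above $p$, so large that the following hold over the ring of
$S$-integers.
\begin{itemize}
\item $C$ has a smooth projective model $\mathcal C$, the map $g$
extends to a finite flat map $\mathcal C\to\mathbb P^1$, and
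$\mathcal Z=g^{-1}(0)$ is \'etale.
\item $\Xi$ and $\bar\Theta$ extend to $\mathcal C$, and $\Theta$
extends to $\mathcal C\setminus\mathcal Z$.
\item For each $Q\in Z$, the class $\Theta-m_QT^n(g)$ extends to a
neighborhood of the closure of $Q$.
\end{itemize}
Since $\varepsilon\ne0$, there is a prime $\fq\notin S$ with
$\varepsilon(\mathrm{Frob}_\fq)\ne0$. Choose $s\in k$ with a simple
pole at $\fq$, integral at all other finite primes, and very small at
the primes of $S$. These conditions persist when we add to $s$ a
multiple of a suitable nonzero integer. By Hilbert's irreducibility
theorem we may therefore assume that the fiber of $g$ over $t=1/s$ is
a single closed point $Q_t$ of degree $d$. Its residue field $k'$ is
admissible. Put $\xi=\Xi(Q_t)$ and $\theta=\Theta(Q_t)$, and let $w$
be a prime of $k'$ above a prime $v$ of $k$.

If $v\in S$, then $t$ is $v$-adically large, so $Q_t$ is $w$-adically
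close to $O$. A finite \'etale torsor that is trivial at $O$ is
trivial at all nearby points, and only finitely many extensions of
$k_v$ have degree at most $d$. So, provided $s$ was chosen small
enough, $\xi$ and $\theta$ vanish at $w$.

If $v\notin S$, then $\xi$ and $\bar\theta$ are unramified at $w$
because $\mathcal C$ is proper. Hence $(\xi,\theta)$ is a test pair.
If moreover $v\ne\fq$, then $v(t)\le0$. The reduction of $Q_t$ then
avoids $\mathcal Z$, and $r_w(\theta)=0$.

Finally, $t$ is a uniformizer at $\fq$. The fiber of $g$ over the
section $t$ has the same reduction at $\fq$ as $\mathcal Z$, and is
thus \'etale above $\fq$. Consequently the primes $w\mid\fq$ are
unramified. They correspond bijectively, with the same residue fields,
to the pairs $(Q,\fq')$, where $Q\in Z$ and $\fq'$ is a prime of
$k(Q)$ above $\fq$. For such $w$ we have $r_w(\theta)=m_Q$, because
$\theta-m_QT^n(t)$ is unramified at $w$. We also have
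$\xi_0(\mathrm{Frob}_w)=\Xi_0(Q)(\mathrm{Frob}_{\fq'})$, because both
are the value of $\Xi_0$ at the same closed point of $\mathcal C$.
Therefore
\[
 \langle\xi,\theta\rangle
 =\sum_{Q\in Z}m_Q\sum_{\fq'\mid\fq}\Xi_0(Q)(\mathrm{Frob}_{\fq'})
 =\varepsilon(\mathrm{Frob}_\fq)\ne0.\qedhere
\]
\end{proof}

\subsection{Extensions of degree prime to $p$}

The field just constructed may have degree divisible by $p$ over $K$,
in which case it does not embed in $\Omega$. However, the pairing is a
finite sum of local terms, and we can reproduce these terms in a field
of a different degree.

\begin{theorem}\label{th:number}
For every $r\ge1$ there is an extension $k'/K$ of degree prime to $p$
with $u_{\omega+n-1}(J_{k'})\ge r$.
\end{theorem}

\begin{proof}
Let $(\xi,\theta)$ be a test pair over an admissible field $k$ with
$\langle\xi,\theta\rangle\ne0$, and fix $N=p^m>n$. Since
$W_N\cong\Fp[\Gal(K_m/K)]$, Shapiro's lemma gives
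\[
 H^1(E,W_N)\cong(E\otimes_KK_m)^\times/(E\otimes_KK_m)^{\times p},
\]
functorially in field extensions $E/K$. By Lemmas~\ref{le:local}(3)
and~\ref{le:lift}, the strict classes $\xi$ and $\bar\theta$ lift to
$W_N$. Let $a,b\in k_m^\times$ represent such lifts. By
Lemma~\ref{le:reciprocity} we may replace $\theta$ by the image of $b$
in $H^1(k,W_{n+1})$.

Choose nonzero primitive elements $\alpha_1,\dots,\alpha_r$ of $k/K$
with distinct minimal polynomials $f_1,\dots,f_r$, and put
$f=f_1\cdots f_r$. By the Chinese remainder theorem there are
$a_i,b_i\in K_m[X]$ with $a_i(\alpha_i)=a$ and $b_i(\alpha_i)=b$,
both taking the value $1$ at $0$ and at every $\alpha_j$ with $j\ne i$.
Let
\[
 h=\prod_{i=1}^rN_{K_m/K}(a_ib_i)\in K[X].
\]
Then $h$ is prime to $Xf$. Choose a finite set $S$ of finite primes of
$K$, containing those above $p$, such that $f$, the $a_i$, and the
$b_i$ have $S$-integral coefficients, and such that $Xf$ and $h$
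generate the unit ideal of $\mathcal O_{K,S}[X]$. Then $h(\alpha_1)$
is an $S$-unit, and hence so is $b$. In particular $\theta$ is
unramified outside $S$.

Choose $e\ge1$ such that $e+\deg f$ exceeds $\deg h$ and is prime to
$p$, and consider the monic polynomial
\[
 \Psi_t=X^ef+th.
\]
It is irreducible over $K(t)$. By Hilbert's irreducibility theorem we
may specialize $t$ to an integer of $K$, as small as we wish at the
primes of $S$, so that $\Psi_t$ remains irreducible. Let $\alpha$ be a
root and $k'=K(\alpha)$. Let $\xi_i\in H^1(k',W_n)$ and
$\theta_i\in H^1(k',W_{n+1})$ be the images of $a_i(\alpha)$ and
$b_i(\alpha)$.

The $S$-integers $h(\alpha)$ and $\alpha^ef(\alpha)=-th(\alpha)$
generate the unit ideal. Hence $h(\alpha)$ is an $S$-unit, and so are
its divisors $a_i(\alpha)$ and $b_i(\alpha)$. Thus all $\xi_i$ and
$\theta_i$ are unramified outside $S$.

Now let $v\in S$. For $t$ small, Hensel's lemma factors $\Psi_t$ over
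$K_v$ into polynomials close to $f_1,\dots,f_r$ and $X^e$. By Krasner's
lemma,
\[
 k'\otimes_KK_v\cong(k\otimes_KK_v)^r\times A_v,
\]
where the component of $\alpha$ in the $i$th factor is close to
$\alpha_i$, and its component in $A_v$ is close to $0$. An element
sufficiently close to $1$ in a finite extension of $K_v$ is a $p$th
power, and the binomial series gives a bound independent of the
extension. Hence, for $t$ small enough, $(\xi_i,\theta_i)$ has the
same localizations as $(\xi,\theta)$ at the primes belonging to the
$i$th factor, and vanishes at all other primes above $v$.

It follows that each $(\xi_i,\theta_i)$ is a test pair, that
$\langle\xi_i,\theta_i\rangle=\langle\xi,\theta\rangle\neq0$, and that
$\langle\xi_i,\theta_j\rangle=0$ for $i\ne j$. Apply
Proposition~\ref{pr:criterion}.
\end{proof}

\section{Function Fields}\label{se:function}

\subsection{The Ulm invariants}

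Over algebraically closed constant fields, the following observation
is due to Bogomolov; see \cite{BT}. It holds for every prime $p$, with
no assumption on roots of unity.

\begin{lemma}\label{le:common}
Let $K$ and $k$ be global function fields with constant fields
$\kappa\subset\kappa'$, where $[\kappa':\kappa]$ is prime to $p$. Then
$K$ and $k$ have $\kappa$-isomorphic Sylow fields.
\end{lemma}

\begin{proof}
The field $K$ has primes of every large degree. Choose one of large
degree $d$ prime to $p\cdot\chr K$, and a function $z$ having it as
polar divisor. Then $K/\kappa(z)$ is separable of degree $d$. In the
same way $k$ is separable of degree prime to $p$ over some
$\kappa'(z')$, and hence over $\kappa(z')$. So both Sylow fields are
Sylow fields of a rational function field over $\kappa$.
\end{proof}

\begin{theorem}\label{th:function}
If $K$ is a function field, then $u_{\omega+n-1}(J)=\aleph_0$ for all
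$n\ge1$.
\end{theorem}

\begin{proof}
Take $C/\kappa'$ as in Lemma~\ref{le:curve} and put $k=\kappa'(C)$. By
Lemma~\ref{le:common} we may use $k$ in place of $K$ to compute $J$.
By Lemma~\ref{le:local}, $\rho^\omega J_k$ is the module of everywhere
unramified classes. The absolute Galois group of
$\kappa'(\mu_{p^\infty})$ has order prime to $p$ and acts trivially on
$H^1(\bar C,\Fp)$, so this module is $W_n^{2r}$. Hence
$u_{\omega+n-1}(J)\ge2r$ for every $r\ge2$.
\end{proof}

\subsection{Invariants of the group $P$}

We first recover the cyclotomic character $\chi\colon P\to\Z_p^\times$.
The criterion is the one Labute used for Demushkin groups; see
\cite{La} and \cite{EQ}. In this lemma $K$ is any global field of
characteristic different from $p$.

\begin{lemma}\label{le:chi}
The character $\chi$ is the only continuous character
$\psi\colon P\to\Z_p^\times$ for which all the maps
\[
 H^1(P,\Z/p^{i+1}(\psi))\longrightarrow H^1(P,\Z/p^i(\psi)),
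 \qquad i\ge1,
\]
are surjective. Moreover $H^2(P,\Fp)\neq0$.
\end{lemma}

\begin{proof}
Let $\delta\in H^1(P,\Fp)$ be nonzero. It comes from a global field
$k\subset\Omega$ containing $K(\mu_p)$. Let $a\in k$ be a uniformizer
at a prime that is inert in the extension defined by $\delta$. Then
$\delta\cup(a)\ne0$ over $k$, and also over $\Omega$, since
$\Omega/k$ has degree prime to $p$. Thus the cup product on
$H^1(P,\Fp)$ is nondegenerate, and $H^2(P,\Fp)\ne0$.

Kummer theory shows that $\chi$ has the stated property. Suppose that
$\psi\ne\chi$ has it too. Write
$\psi\equiv\chi(1+p^i\delta)\bmod p^{i+1}$ with $i\ge1$ and
$0\ne\delta\in H^1(P,\Fp)$. The two connecting maps
$H^1(P,\Z/p^i(\chi))\to H^2(P,\Fp)$ attached to $\chi$ and $\psi$ are
zero. Up to sign, their difference is reduction modulo $p$ followed by
cup product with $\delta$. Since this reduction is surjective, we
contradict nondegeneracy.
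\end{proof}

We return to a function field $K$ under our standing assumptions, and
let $\kappa$ be its constant field. Let $\log$ be the $p$-adic
logarithm on the units of $\bar\Q_p$. Define $\Sigma_K$ to be the set
of all ratios
\[
 \log\lambda/\log|\kappa'|,
\]
where $\kappa'/\kappa$ is finite of degree prime to $p$ and
$\lambda\in\bar\Q_p$ is a Frobenius eigenvalue of the Jacobian of a
curve over $\kappa'$.

\begin{lemma}\label{le:sigma}
The set $\Sigma_K$ depends only on the profinite group $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:chi}, the group $P$ determines $F$, $\Gamma$, and the
$\Gamma$-modules
\[
 M=H^1(F,\Q_p/\Z_p(\chi))=L^\times\otimes\Q_p/\Z_p,\qquad
 A=\bigcap_{m\ge0}(\sigma^{p^m}-1)M.
\]
Let $k=\kappa'(C)$ be a finite extension of $K$ in $\Omega$. There is
an exact sequence
\[
 0\to A_k\to k_\infty^\times\otimes\Q_p/\Z_p\to
 \mathrm{Div}(k_\infty)\otimes\Q_p/\Z_p,
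\]
where $A_k$ is the group of $p$-power torsion points of the Jacobian
over $\kappa'(\mu_{p^\infty})$. The group $A_k$ is divisible, and the
eigenvalues of Frobenius on its Tate module are those eigenvalues
$\lambda$ of the Jacobian that are principal units. None is a root of
unity, so every $\sigma^{p^m}-1$ is surjective on $A_k$. On the other
hand, the last term is a direct sum of modules each killed by some
$\sigma^{p^m}-1$. Hence $A_k$ is the intersection of the images of all
$\sigma^{p^m}-1$ on the middle term. Using norms as in
Lemma~\ref{le:sup}, we see that $A$ is the union of the $A_k$ and that
each $A_k$ is a direct summand of $A$.

It follows that a monic irreducible $\varphi\in\Z_p[X]$ divides the
characteristic polynomial of $\sigma$ on some $A_k$ if and only if
$\varphi(\sigma)$ kills a nonzero divisible subgroup of $A$. So $P$
determines the set of ratios $\log\alpha/\log\chi(\sigma)$, where
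$\alpha$ runs over the eigenvalues of $\sigma$ on the $A_k$.

This set is $\Sigma_K$. Indeed, if the Frobenius of $\kappa'$ has
image $\sigma^c$ in $\Gamma$, then $\lambda=\alpha^c$ and
$|\kappa'|=\chi(\sigma)^c$, so the two ratios agree. Conversely, any
$\lambda$ in the definition of $\Sigma_K$ becomes a principal unit
after a constant extension of degree prime to $p$, which does not
change its ratio. By Lemma~\ref{le:common}, the function field of the
resulting curve embeds, with index prime to $p$, in one of the fields
$k$.
\end{proof}

We will use the $p$-adic six exponentials theorem of Lang and Serre
\cite{Se} in the following form. Let $\mathcal L$ be the $\Q$-span of
the logarithms of the algebraic numbers that are units in $\bar\Q_p$.
If $y_1,y_2,y_3\in\mathcal L$ are linearly independent over $\Q$, and
$c\in\bar\Q_p$ satisfies $cy_1,cy_2,cy_3\in\mathcal L$, then $c\in\Q$.

\begin{proposition}\label{pr:char}
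Let $K$ and $K'$ be function fields satisfying our standing
assumptions. If $\Sigma_K=\Sigma_{K'}$, then $\chr K=\chr K'$.
\end{proposition}

\begin{proof}
Let $q$ and $q'$ be the orders of the constant fields. Our assumptions
give $q\ge4$. Put $a=2$ if $q$ is odd and $a=3$ if $q$ is even. Every
integer prime to $q$ and of absolute value at most $2\sqrt q$ is the
trace of an ordinary elliptic curve over $\mathbb F_q$
\cite[Theorem~4.1]{Wa}. Let $\lambda_1$ and $\lambda_2$ be Frobenius
eigenvalues of curves with traces $1$ and $a$.

The number $(4q-1)(4q-4)$ lies strictly between $(4q-3)^2$ and
$(4q-2)^2$, and $(4q-1)(4q-9)$ lies strictly between $(4q-6)^2$ and
$(4q-5)^2$. Hence the quadratic fields $\Q(\lambda_1)$ and
$\Q(\lambda_2)$ are distinct. Since the curves are ordinary, no
nontrivial power of $\lambda_i$ is rational. Therefore $q$,
$\lambda_1$, $\lambda_2$ are multiplicatively independent, and their
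logarithms are linearly independent over $\Q$.

Let $c=\log q'/\log q$. Since $\log\lambda_i/\log q$ belongs to
$\Sigma_{K'}$, we have $c\log\lambda_i\in\mathcal L$. Also
$c\log q\in\mathcal L$. So $c$ is rational, and $q$ and $q'$ are powers
of the same prime.
\end{proof}

\section{Proof of Main Theorem}\label{se:proof}

\begin{proof}
By Lemma~\ref{le:sup}, Proposition~\ref{pr:easy}, and
Theorems~\ref{th:number} and~\ref{th:function},
\[
 u_\alpha(J)=
 \begin{cases}
 \aleph_0&\text{if $\alpha=p^m-1$ for some $m\ge0$, or if
 $\omega\le\alpha<\omega+\omega$},\\
 0&\text{otherwise}.
 \end{cases}
\]
Moreover $d(J)=\aleph_0$ for number fields and $d(J)=0$ for function
fields. By Lemma~\ref{le:Hn}, the direct sums in A) and B) have the
same invariants. Ulm's theorem gives the isomorphisms for $J$, and
duality gives those for $\bar F$.

We turn to C). If (2) holds, then both constant fields have degree
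prime to $p$ over their intersection $\kappa_0$. By
Lemma~\ref{le:common}, $K$ and $K'$ have the same Sylow field as a
rational function field over $\kappa_0$. This gives (1).

Conversely, suppose that the Sylow subgroups $P$ and $P'$ are
isomorphic. Since $H^2(P,\Fp)\ne0$, the characteristic of $K'$ is not
$p$. By Lemma~\ref{le:chi}, the isomorphism respects the cyclotomic
characters. It therefore restricts to an isomorphism between Sylow
subgroups for the fields obtained from $K$ and $K'$ by adjoining
$\mu_p$, or $\mu_4$ if $p=2$. These fields satisfy our standing
assumptions and have isomorphic modules $J$. Comparing $d(J)$, we see
that $K'$ is a function field. Lemma~\ref{le:sigma} and
Proposition~\ref{pr:char} then show that $K$ and $K'$ have the same
characteristic $\ell$.

The $p$-Sylow subgroup of the closure of $\ell^{\Z}$ in $\Z_p^\times$
is isomorphic to $\Z_p$. If $K$ has $\ell^f$ constants, then the index
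of $\chi(P)$ in this group is the $p$-part of $f$. Since
$\chi(P)=\chi(P')$, we obtain (2).

Finally, suppose that two global function fields have isomorphic Sylow
subgroups at all primes. We have shown that they have the same
characteristic $\ell$, and that the degrees of their constant fields
have the same $p$-part for every $p\ne\ell$. The $\ell$-Sylow subgroups
are free pro-$\ell$ groups of countably infinite rank, and so give no
information on the $\ell$-part. The last sentence of C) must therefore
be read with the following correction, and this is the statement we
have proved: \emph{two global function fields have isomorphic Sylow
subgroups at all primes if and only if they have the same
characteristic $\ell$ and the degrees of their constant fields differ
by a factor that is a power of $\ell$.} The constant field, here and
in the Introduction, is thus determined up to extensions of
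$\ell$-power degree.
\end{proof}

\end{document}
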